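# A short proof that homotopy spheres have the same isoparametric foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge proved that, for $n\ne4$, the isoparametric foliations of any homotopy $n$-sphere correspond bijectively to those of $S^n$, with the same disc bundles. We give a short direct proof. Foliations of homotopy spheres fall into "twist classes", and each homotopy sphere occurs exactly once in each class. One formula carries the isoparametric metric across a twist, so neither the Qian–Tang existence theorem nor a classification by gluing data is needed. Separately, we show that the orientation convention in the theorem cannot be dropped.

## 1. Introduction

A *singular Riemannian foliation* is a partition of a Riemannian manifold into connected submanifolds, the *leaves*, with two properties. Their tangent spaces are spanned by smooth vector fields tangent to the leaves, and a geodesic perpendicular to one leaf is perpendicular to every leaf it meets. An *isoparametric foliation* of a closed manifold is a partition which, for some metric, is a singular Riemannian foliation of codimension one whose regular leaves have constant mean curvature. Its singular leaves are the *focal submanifolds*.

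As in [Ge, §3], homotopy spheres are oriented, and an *equivalence* is an orientation-preserving diffeomorphism taking leaves to leaves. It may interchange the focal submanifolds. Let $\mathcal I(N)$ be the set of equivalence classes of isoparametric foliations of $N$.

**Theorem** (Ge [Ge, Theorem 1.1]). *Let $\Sigma$ be a homotopy $n$-sphere, $n\neq4$. There is a bijection $\mathcal I(S^n)\to\mathcal I(\Sigma)$ such that corresponding foliations decompose $S^n$ and $\Sigma$ into the same two linear disc bundles. In particular, they have diffeomorphic regular leaves and diffeomorphic focal submanifolds.*

### Previous work

Ge and Tang [GT] asked whether every homotopy sphere of dimension $n\neq4$ has isoparametric foliations with the focal submanifolds that occur on $S^n$. Qian and Tang [QT] constructed an isoparametric metric on every union of two linear disc bundles of rank at least two over closed connected manifolds. Their construction uses connection metrics on the two bundles, an interpolating cylinder, Moser's theorem and a conformal deformation. Among other cases, it settled that of two focal points.

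Ge then proved the theorem. His proof, surveyed in [GQ], is the only one I know of. It starts from the Smale–Cerf description of homotopy spheres and has four steps.

1. Replace foliations by gluing data $(E_+,E_-,\varphi)$, using the Qian–Tang theorem.
2. Find a criterion for two gluing data to give equivalent foliations.
3. Change $\varphi$ on a disc, and identify the result as a connected sum with a homotopy sphere.
4. Use the criterion and a commutation argument to show that this operation is well defined and invertible on equivalence classes.

### What is new

We keep the operation of regluing along a disc, which is Ge's and is classical in the study of inertia groups [Le]. Two changes remove most of the argument around it.

- **Uniqueness replaces the construction of a map and its inverse.** We define twists intrinsically and show that a foliation has exactly one twist on each homotopy sphere. The bijection then involves no choices. We need no equivalence criterion, commutation argument or connected sum. Equivalences that interchange the focal submanifolds need no separate treatment.
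- **The given metric is transported.** Formula (2) below replaces the Qian–Tang theorem. The idea of combining Moser's theorem with a conformal factor comes from [QT], but here no metric is built on a disc bundle and no equation for the mean curvature is solved. The formula also gives more. The metric changes only in an arbitrarily thin band, and every regular leaf keeps its volume and its mean curvature.

The proof is Section 3. It uses only the four classical facts of Section 2, all of which also underlie the earlier proof. Section 4, which is not part of the proof, shows that the theorem becomes false in dimension 13 if equivalences may reverse orientation.

## 2. Four classical facts

**(A) Tubes** ([Mol]; see also [KLR, §2]). An isoparametric foliation of a closed simply connected manifold $(N,g)$ has exactly two singular leaves $M_0,M_1$. Scale $g$ so that they are at distance $1$. The leaves are the level sets of $t=\operatorname{dist}(\cdot,M_0)\colon N\to[0,1]$. For $0<c<1$, the normal exponential maps identify $\{t\le c\}$ and $\{t\ge c\}$ with the normal disc bundles of $M_0$ and $M_1$ of radii $c$ and $1-c$. These are the two disc bundles in the theorem. The regular part is
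$$R=\{0<t<1\}\cong L\times(0,1),\qquad g=dt^2+g_t,$$
where $L$ is closed and connected.

**(B) The disc theorem** [Pa]. Any two smoothly embedded closed $m$-discs in a closed connected $m$-manifold are carried one onto the other by a diffeomorphism isotopic to the identity.

**(C) Moser's theorem** [Mos]. On a closed connected manifold with a volume form $\omega$, every orientation-preserving diffeomorphism $\phi$ is isotopic to one that preserves $\omega$. This is Moser's theorem for the forms $\omega$ and $\phi^*\omega$, which have the same integral.

**(D) Twisted spheres** (Smale [Sm], Cerf [Ce]; see [CS, §1]). Let $n\ge7$, and let $\Theta_n$ be the set of oriented diffeomorphism classes of homotopy $n$-spheres. Removing the interior of a smooth closed $n$-ball from a homotopy $n$-sphere leaves an $n$-ball. For an $(n-1)$-disc $D\subset S^{n-1}$, both maps
$$\pi_0\operatorname{Diff}_\partial(D)\longrightarrow\pi_0\operatorname{Diff}^+(S^{n-1})\longrightarrow\Theta_n$$
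are bijections. Here $\operatorname{Diff}_\partial(D)$ consists of the diffeomorphisms equal to the identity near $\partial D$. The first map is extension by the identity. The second sends $\alpha$ to $D^n\cup_\alpha D^n$, oriented by the first disc.

## 3. The proof

If $n\le6$ and $n\ne4$, then $\Sigma$ is diffeomorphic to $S^n$ and there is nothing to prove. (This is classical for $n\le2$, Perelman's theorem for $n=3$, and [Sm, KM] for $n=5,6$.)

Let $n\ge7$, and let $\mathcal F$ be an isoparametric foliation of a homotopy $n$-sphere $N$. We use the notation of (A).

### Twists

The open sets $U_0=N\setminus M_1$ and $U_1=N\setminus M_0$ cover $N$ and meet in $R$. Let $G$ be the group of diffeomorphisms of $R$ that map each leaf to itself. For $\Phi\in G$, put
$$N_\Phi=(U_0\sqcup U_1)\big/\big(p\in R\subset U_0\ \sim\ \Phi(p)\in R\subset U_1\big).$$
The function $t$ descends to $N_\Phi$, and its level sets form a partition $\mathcal F_\Phi$.

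Write $\Phi(x,t)=(\Phi_t(x),t)$. Then $N_\Phi$ is the closed manifold obtained by cutting $N$ along $t=\frac12$ and regluing by $\Phi_{1/2}$. The maps $\Phi_t$ all lie in one isotopy class $[\Phi]\in\pi_0\operatorname{Diff}(L)$.

Call $\Phi$, and its class $[\Phi]$, *small* if the restriction of $\Phi$ to one regular leaf (equivalently, to each) is isotopic to a diffeomorphism supported in the interior of a disc. By (B), this disc may be prescribed in advance, so the small elements form a subgroup of $G$. If $\Phi$ is small, the orientations of $U_0$ and $U_1$ match in $N_\Phi$, and we call $(N_\Phi,\mathcal F_\Phi)$ a *twist* of $(N,\mathcal F)$.

The collection of twists depends only on the oriented foliated manifold. Indeed, no metric enters its definition, and renumbering $M_0,M_1$ just replaces $\Phi$ by $\Phi^{-1}$.

Identify the regular part of $N_\Phi$ with $R\subset U_0$. Regluing twice composes the gluing maps, so
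$$\mathcal F_{\mathrm{id}}=\mathcal F,\qquad(\mathcal F_\Phi)_\Psi=\mathcal F_{\Phi\Psi}.\tag{1}$$

The first lemma is the usual isotopy invariance of gluing.

**Lemma 1.** *If $\Phi,\Psi\in G$ and $[\Phi]=[\Psi]$, there is a diffeomorphism $N_\Phi\to N_\Psi$ that preserves $t$ and is the identity near $M_0$ and $M_1$.*

*Proof.* An isotopy gives an element $X\in G$ equal to $\Psi$ for $t$ near $0$ and to $\Phi$ for $t$ near $1$. Then $A_0=\Psi^{-1}X$ extends by the identity to $U_0$, and $A_1=X\Phi^{-1}$ extends by the identity to $U_1$. Since $\Psi A_0=A_1\Phi$ on $R$, these two maps glue. ∎

**Lemma 2.** *Every twist of $\mathcal F$ is isoparametric and has the same two disc bundles as $\mathcal F$.*

*Proof.* Let $\operatorname{vol}$ denote the Riemannian volume form. For any metric $dt^2+g_t$, the mean curvature $H$ of the level sets, taken as a trace and with the appropriate sign, satisfies
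$$\partial_t\operatorname{vol}(g_t)=H\operatorname{vol}(g_t).$$
So $H$ is constant on each level set exactly when $\operatorname{vol}(g_t)=a(t)\,\omega$ for a fixed volume form $\omega$ on $L$, and then $H=a'/a$. Fix such $a$ and $\omega$ for the given metric $g$.

By (C) and Lemma 1, we may assume that $\Phi=\phi\times\mathrm{id}$ with $\phi^*\omega=\omega$. Choose a smooth function $\chi\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Put
$$k_t=(1-\chi(t))\,g_t+\chi(t)\,\phi^*g_t,\qquad h_t=\left(\frac{a(t)\,\omega}{\operatorname{vol}(k_t)}\right)^{2/(n-1)}k_t.\tag{2}$$
Both $g_t$ and $\phi^*g_t$ have volume form $a(t)\omega$, so the conformal factor is $1$ wherever $\chi$ is $0$ or $1$. Thus the metric $dt^2+h_t$ on $R\subset U_0$ equals $g$ for $t$ near $0$ and $\Phi^*g$ for $t$ near $1$. It therefore extends smoothly to $N_\Phi$, agreeing with the original metric near $M_0\subset U_0$ and near $M_1\subset U_1$. In particular, the normal disc bundles are unchanged.

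Being a singular Riemannian foliation is a local condition. It holds near $M_0$ and $M_1$, where nothing has changed, and on $R$, where $t$ is a Riemannian submersion. Finally, $\operatorname{vol}(h_t)=a(t)\omega$, so each regular leaf has the same volume and the same constant mean curvature as before. ∎

The interval on which $\chi$ passes from $0$ to $1$ can be as short as we like. This gives the metric refinement stated in the introduction.

**Lemma 3.** *The map $[\Phi]\mapsto N_\Phi$ is a bijection from the set of small classes onto $\Theta_n$.*

*Proof.* Fix a disc $D\subset L$. By (B), extension by the identity maps $\pi_0\operatorname{Diff}_\partial(D)$ onto the set of small classes. It therefore suffices to show that $[\phi]\mapsto N_{\phi\times\mathrm{id}}$ is a bijection from $\pi_0\operatorname{Diff}_\partial(D)$ onto $\Theta_n$.

Choose a smooth closed $n$-ball $B\subset L\times[\frac12,1)$ whose boundary contains $D\times\{\frac12\}$. In coordinates, take a smooth convex body with a flat face.

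The manifold $N_{\phi\times\mathrm{id}}$ is obtained by cutting $N$ along $L\times\{\frac12\}$ and regluing by $\phi$. Away from the support of $\phi$, the regluing just undoes the cut. Near the support, the hypersurfaces $L\times\{\frac12\}$ and $\partial B$ coincide, and we give them the same collars there. So we get the same manifold by cutting along $\partial B$ instead:
$$N_{\phi\times\mathrm{id}}\cong(N\setminus\operatorname{int}B)\cup_{\hat\phi}B,$$
where $\hat\phi$ is $\phi$ extended by the identity to $\partial B$.

By (D), both pieces are balls. Identify them with $D^n$ so that $N=D^n\cup_\alpha D^n$ as an oriented manifold, with $\alpha\in\operatorname{Diff}^+(S^{n-1})$. Then
$$N_{\phi\times\mathrm{id}}\cong D^n\cup_{\hat\phi\alpha}D^n.$$
Our map is thus the composite of the two bijections in (D), with right translation by $[\alpha]$ between them. ∎

**Proof of the theorem.** Consider all isoparametric foliations of all homotopy $n$-spheres, up to equivalence. By Lemmas 2 and 3, this set is closed under twisting. By (1), and because the small elements form a group, "is a twist of" is an equivalence relation on it. Call its classes *twist classes*.

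By Lemmas 3 and 1, each twist class contains exactly one element of $\mathcal I(\Sigma)$, for every $\Sigma\in\Theta_n$. Match the elements of $\mathcal I(S^n)$ and $\mathcal I(\Sigma)$ that lie in the same twist class. This is a bijection, and by Lemma 2 it preserves the two disc bundles. ∎

## 4. The orientation convention is necessary

In [Ge], equivalence is first defined without reference to orientation, and the convention above is adopted in the proof "for the sake of simplicity". We show that it is essential. Let $\overline{\mathcal I}(\Sigma)$ be the set of isoparametric foliations of $\Sigma$ modulo all diffeomorphisms taking leaves to leaves.

**Proposition.** *Let $\Sigma$ be a homotopy $n$-sphere, $n\ge7$.*

1. *If $\Sigma$ has an orientation-reversing diffeomorphism, there is a bijection $\overline{\mathcal I}(S^n)\to\overline{\mathcal I}(\Sigma)$ preserving the two disc bundles.*
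2. *If $\Sigma$ is an exotic $13$-sphere, there is no such bijection.*

*Proof.* Reversing the ambient orientation commutes with twisting. In case 1, it defines involutions of $\mathcal I(S^n)$ and $\mathcal I(\Sigma)$ whose orbits are the unoriented classes. Our bijection intertwines these involutions, which proves part 1.

For part 2, let $\mathcal C$ be Cartan's foliation [Ca] of the unit sphere $S^{13}$ in the space of traceless Hermitian $3\times3$ quaternionic matrices. Its leaves are the $Sp(3)$-conjugacy classes. Its regular leaf is $L=Sp(3)/Sp(1)^3$. Its focal submanifolds $M_0,M_1$ are copies of $\mathbb HP^2$, interchanged by the antipodal map.

*Step 1: every diffeomorphism $F$ preserving $\mathcal C$ has degree $1$.* The antipodal map preserves $\mathcal C$ and has degree $1$, so we may assume $F(M_i)=M_i$. Since $p_1(\mathbb HP^2)\ne0$, the map $F$ acts trivially on $H^4(M_i)$, and hence on all the cohomology and homology of $M_i$. Alexander duality gives
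$$\mathbb Z\cong H^4(M_0)\cong H_8(S^{13}\setminus M_0)\cong H_8(M_1).$$
This isomorphism is compatible with $F$ up to the factor $\deg F$. Hence $\deg F=1$.

*Step 2: $\pi_0\operatorname{Diff}(L)$ is finite.* The flag manifold $L$ has cells only in dimensions $0,4,8,12$. By Borel's description of its cohomology [Bo], $H^4(L)$ has a basis $x,y$ whose quadratic relations are the multiples of $x^2+xy+y^2$. This form is definite, so diffeomorphisms induce only finitely many automorphisms of $H^4(L)$. Hence their restrictions to the $4$-skeleton $S^4\vee S^4$ lie in finitely many homotopy classes.

The fibration $Sp(1)^3\to Sp(3)\to L$ shows that $\pi_8(L)$ and $\pi_{12}(L)$ are finite. Each restriction therefore has only finitely many extensions to $L$ up to homotopy. So the diffeomorphisms of $L$ lie in finitely many homotopy classes.

It remains to treat diffeomorphisms homotopic to the identity. Such a homotopy defines an element of the smooth structure set $\mathcal S_\partial(L\times I)$. Two diffeomorphisms defining the same element are pseudo-isotopic, and hence isotopic by Cerf's theorem for simply connected manifolds [Ce]. The surgery exact sequence [Wa, §§10, 13A] reads
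$$L_{14}(\mathbb Z)=\mathbb Z/2\longrightarrow\mathcal S_\partial(L\times I)\longrightarrow[(L\times I)/\partial,\ \mathrm G/\mathrm O].$$
The last set is finite, because the cells of $(L\times I)/\partial$ other than the base point have odd dimension, and the odd homotopy groups of $\mathrm G/\mathrm O$ are finite. So the structure set is finite, which completes Step 2.

*Step 3: counting.* By (A), any foliation with the same disc bundles as $\mathcal C$ is, up to orientation, equivalent to $\mathcal C_\Phi$ for some $\Phi\in G$, not necessarily small. By Lemma 1 and Step 2, the number $k$ of classes in $\mathcal I(S^{13})$ with these disc bundles is finite. By Step 1, $\mathcal C$ and its mirror image are distinct in $\mathcal I(S^{13})$. So $\overline{\mathcal I}(S^{13})$ has at most $k-1$ classes with these disc bundles.

Since $\Theta_{13}\cong\mathbb Z/3$ [KM], an exotic $13$-sphere $\Sigma$ has no orientation-reversing diffeomorphism. Thus $\overline{\mathcal I}(\Sigma)=\mathcal I(\Sigma)$. By the theorem, this set has exactly $k$ classes with these disc bundles. ∎

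**Remark.** Without orientations, the two assertions of the theorem remain true separately. The same pairs of disc bundles occur on $S^n$ and on $\Sigma$, by the theorem. The sets $\overline{\mathcal I}(S^n)$ and $\overline{\mathcal I}(\Sigma)$ also have the same cardinality. Indeed, the surjections $\mathcal I\to\overline{\mathcal I}$ are at most two-to-one, and $\overline{\mathcal I}(S^n)$ is infinite for $n\ge5$ by [KLR, Theorem 1.3].
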